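\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dof}{Definition}[section]
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fx}{\mathfrak x}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Homogeneous special geometry from one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification of homogeneous
Riemannian cubic hypersurfaces, due to de Wit and Van Proeyen, and of its
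formulation for normal J-algebras, due to Cort\'es. The cubic is rescaled
at a boundary point of its cone where the second fundamental form has
maximal rank. Homogeneity identifies the cubic with its limit, and
maximality of the rank gives the Clifford relation. No structure theory of
homogeneous cones or of normal J-algebras is used.
\end{abstract}
\maketitle

\section*{Introduction}

The scalar fields of five-dimensional $N=2$ supergravity coupled to vector
multiplets take values in a level hypersurface of a cubic form $h$, on
which $-\partial^2h$ is a Riemannian metric. The r-map assigns to this
hypersurface a special K\"ahler tube domain. If the hypersurface is
homogeneous under linear transformations, the tube domain is homogeneous
as well.

The homogeneous hypersurfaces were determined by de Wit and Van Proeyen
\cite{dW-VP}. Their cubic forms are
\begin{equation}\label{cliff}
h=a\,(r^2-|u|^2)-r|s|^2-\la\gamma(u)s,s\ra,
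\end{equation}
where $a,r\in\R$, the vectors $u,s$ lie in Euclidean spaces, and
$u\mapsto\gamma(u)$ is a linear family of symmetric operators with
$\gamma(u)^2=|u|^2\Id$. Their proof solves a quadratic equation for the
coefficients of $h$ by a long tensor calculation in three cases.
Cort\'es \cite[Theorem 2.8]{C} gave a shorter proof and described the
corresponding normal J-algebras. He uses Koszul's convexity argument,
Vinberg's polar decomposition of algebraic groups, and the structure
theorem of Gindikin, Pyatetskii-Shapiro and Vinberg \cite{G-PS-V}. He then
determines the possible ranks and roots and solves for the invariant
polynomial in each case. Later accounts \cite{A-C,A-M-S} rest on Vinberg's
theory of homogeneous cones \cite{V}.

In \ref{cubicSec} we derive \eqref{cliff} by calculus and linear algebra
alone, with no case distinction. There are two ingredients. A rescaling
at a smooth boundary point of the cone produces a polynomial of the shape
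\eqref{cliff}, which by homogeneity is equivalent to $h$. If the second
fundamental form has maximal rank at this point, then completing a square
shows that $|\gamma(u)s|=|u||s|$.

In \ref{JSec} we deduce Cort\'es' theorem in full
(Theorem \ref{mainThm}), including the converse. The only result we quote
is a general rigidity theorem of Alekseevskii for solvable groups. It is
needed because the degree of a normal J-algebra is defined through an
isometry of manifolds, and it plays no part in finding the polynomials.

Rescaling at the boundary is a method of Benz\'ecri \cite{B}. The closest
earlier work is that of Lindemann \cite{Li}, who shows that the boundary
limits of any complete Riemannian cubic hypersurface have the shape
\eqref{cliff}, with the inequality $|\gamma(u)s|\le|u||s|$ in place of the
Clifford relation. Step 2 below is a short version of this limit for
homogeneous hypersurfaces. Clifford modules were obtained from rank
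conditions on second fundamental forms by Landsberg \cite{La}, in the study
of secant varieties. What we add is the choice of a point of maximal rank,
which turns the limit into a proof of the classification. The model
algebras and their invariant polynomials are those of \cite{C}, written
as left multiplications in the manner of \cite{V}.

\section{Basic notions}

\subsection{The cone over a Riemannian hypersurface}

Let $h$ be a homogeneous polynomial of degree $d\ge2$ on a real vector
space $V$ of dimension $n$, not a power of a polynomial of lower degree.
In particular $n\ge2$. Let $\Aut_0(h)$ be the identity component of the
group of linear maps preserving $h$.

\begin{dof}
A connected open subset $\cH$ of $\{h=1\}$ is a \textbf{Riemannian
hypersurface of degree $d$} if $-\frac1d\partial^2h$ is positive definite
on its tangent spaces. It is \textbf{homogeneous} if it is an orbit of
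$\Aut_0(h)$.
\end{dof}

At a point $y$ with $h(y)>0$ put
\[
g_y=-\partial^2_y\log h=\frac{dh_y\otimes dh_y}{h(y)^2}
-\frac{\partial_y^2h}{h(y)}.
\]
By Euler's identity, $\R y$ and $\ker dh_y$ are orthogonal for both $g_y$
and $\partial^2_yh$, and both forms are positive on $\R y$. Hence $g_y$ is
positive definite if and only if $\partial^2_yh$ has signature $(1,n-1)$.
On $\{h=1\}$ this is the Riemannian condition.

\begin{lemma}\label{coneL}
Let $G\subset GL(V)$ be a connected group whose elements multiply $h$ by
positive constants. Let $e$ be a point with $h(e)=1$ and $g_e>0$ whose orbit
$\cV=Ge$ is open. Write $\|w\|^2=g_e(w,w)$, and for $y\in\cV$ choose
$A_y\in G$ with $A_yy=e$. Then
\begin{equation}\label{transport}
h\circ A_y=h/h(y),\qquad \|A_yw\|^2=g_y(w,w),
\end{equation}
and $\cV$ is a connected component of $\{h>0\}$.
\end{lemma}

\begin{proof}
The map $A_y$ changes $\log h$ by a constant, which gives
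\eqref{transport}. The set $\cV$ is open and connected. If $y_j\in\cV$
converges to $y$ and $h(y)>0$, then
\[
\|A_{y_j}y-e\|^2=g_{y_j}(y-y_j,y-y_j)\longrightarrow0 .
\]
So $A_{y_j}y\in\cV$ for large $j$, and therefore $y\in\cV$.
\end{proof}

For a homogeneous Riemannian hypersurface the lemma applies with
$G=\R^+\!\cdot\Aut_0(h)$, any $e\in\cH$, and $\cV=\R^+\cH$. Thus $\cH$ is
a component of $\{h=1\}$, and $h$ vanishes on $\partial\cV$.

\begin{dof}
A point $p\in\partial\cV$ is \textbf{regular} if $dh_p\ne0$. Its
\textbf{rank} is the rank of the restriction of $\partial_p^2h$ to
$\ker dh_p$.
\end{dof}

\begin{lemma}\label{regL}
For a homogeneous Riemannian cubic hypersurface, regular points exist. If
$p$ is regular and $dh_p(w)>0$, then $p+tw\in\cV$ for small $t>0$.
\end{lemma}

\begin{proof}
For $0\ne w\in\ker dh_e$ we have $h(e+tw)=1-\alpha t^2+\beta t^3$ with
$\alpha>0$. Changing the sign of $w$, we may assume $\beta\le0$. This
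function then has a simple first positive zero, which gives a regular
point. Near any regular point $h$ is a coordinate, so $\{h>0\}$ is
connected in a suitable neighbourhood. By Lemma \ref{coneL} it agrees with
$\cV$ there.
\end{proof}

\subsection{Tube domains and normal J-algebras}\label{modelSec}

The \textbf{tube domain} of $\cH$ is $V+i\cV$, with the K\"ahler metric
$\frac1d\bigl(g_Y(dX,dX)+g_Y(dY,dY)\bigr)$ at the point $X+iY$.

\begin{dof}[\cite{C}]
Let $(\fu,\la\cdot,\cdot\ra,J)$ be the Lie algebra of a connected Lie group
with a left-invariant K\"ahler structure. It is a \textbf{normal J-algebra}
if it is solvable, every $\ad_X$ has only real eigenvalues, and
$\omega([X,Y])=-\la X,JY\ra$ for some $\omega\in\fu^*$. It is \textbf{of
degree $d$} (quadratic if $d=2$, cubic if $d=3$) if such a group is, up to
scaling, isometric to the tube domain of a homogeneous Riemannian
hypersurface of degree $d$.
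\end{dof}

A bilinear map $\psi:\fx_{23}\times\fx_{12}\to\fx_{13}$ of Euclidean spaces
is \textbf{isometric} if $|\psi(z,x)|=|z||x|$. It is \textbf{special} if
$\dim\fx_{12}=\dim\fx_{13}$, and \textbf{of order zero} if $\fx_{23}=0$. Its
transpose is defined by $\la\psi^t(z,y),x\ra=\la y,\psi(z,x)\ra$. If $\psi$
is special or of order zero, then $\psi^t$ is isometric too, because the
transpose of a bijective linear isometry is an isometry.

We now write down the algebras that occur in the classification. The data
of \textbf{rank} $l=2$ are a Euclidean space $\fx_{12}$ and \textbf{roots}
$\mu_1=1$, $\mu_2=\mu>0$. The data of rank $l=3$ are an isometric map
$\psi$, and in this case $\mu_1=\mu_2=\mu_3=1$. Let
\[
V=\sum_{i\le l}\R G_i+\sum_{i<j\le l}\fx_{ij},\qquad e=\sum_iG_i/\mu_i,
\]
be the orthogonal sum, the $G_i$ being unit vectors. Define a bilinear
product $(v,w)\mapsto L_vw$ on $V$ as follows. For $\xi,\xi'\in\fx_{ij}$,
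\begin{gather*}
L_{G_i}G_i=\mu_iG_i,\qquad L_{G_i}\xi=\tfrac12\mu_i\xi,\qquad
L_{G_j}\xi=\tfrac12\mu_j\xi,\\
L_\xi G_j=\mu_j\xi,\qquad L_\xi\xi'=\mu_i\la\xi,\xi'\ra G_i .
\end{gather*}
If $l=3$, then for $\xi\in\fx_{12}$, $\eta\in\fx_{13}$, $\zeta\in\fx_{23}$
we also set
\[
L_\xi\zeta=\tfrac1{\sqrt2}\psi(\zeta,\xi),\qquad
L_\eta\zeta=L_\zeta\eta=\tfrac1{\sqrt2}\psi^t(\zeta,\eta).
\]
All other products between summands are zero. One reads off
\begin{equation}\label{unit}
L_ve=v,\qquad L_e=\Id,\qquad \la e,L_vw\ra=\la v,w\ra .
\end{equation}
Put $\fb=\{L_v\mid v\in V\}$ and $\fb_0=\{L_v\mid v\perp e\}$. On
$\fu_0=\fb+V$ take the commutator in $\fb$ and the brackets $[L_v,w]=L_vw$,
$[V,V]=0$. Set $JL_v=v$ and $Jv=-L_v$, and extend the scalar product of $V$
so that $\fb\perp V$ and $J$ is orthogonal. In the cases we need, closure of
$\fb$ under commutators is proved in Proposition \ref{modelProp}.

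We denote this algebra by $\fu_0(\fx_{12},\mu)$ or $\fu_0(\psi)$. These are
the algebras of type I written $\mathfrak e_1+\mathfrak f_2$ and
$\mathfrak e_1+\mathfrak e_2+\mathfrak f_3$ in \cite{C}. The dictionary is
$H_i=L_{G_i}$, $B_0=L_e$, $J\fb=V$, $\fx_{ij}^+=\fx_{ij}$ and
$\fx_{ij}^-=J\fx_{ij}$, with $\psi$ carried to the spaces $\fx^-_{ij}$ by $J$.

\section{Classification}

\subsection{Homogeneous Riemannian cubic hypersurfaces}\label{cubicSec}

\begin{thm}\label{cubicThm}
Let $\cH\subset\{h=1\}$ be a homogeneous Riemannian cubic hypersurface and
$e\in\cH$. There are Euclidean spaces $S$ and $E$, possibly zero, and linear
coordinates $(a,s,r,u)\in\R\times S\times\R\times E$ on $V$ in which
$e=(1,0,1,0)$ and $h$ is given by \eqref{cliff}. Here $\gamma(u)$ is
symmetric, depends linearly on $u$, and satisfies $\gamma(u)^2=|u|^2\Id$.
\end{thm}

\begin{proof}
Let $H$ be the symmetric trilinear form with $h(y)=H(y,y,y)$, so that
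$dh_y=3H(y,y,\cdot)$ and $\partial^2_yh=6H(y,\cdot,\cdot)$.

\smallskip
\emph{Step 1: coordinates.} Choose a regular point $p\in\partial\cV$
\emph{of maximal rank}. Let $W$ be the radical of $\partial^2_ph$ on
$T=\ker dh_p$, and let $S$ be a complement of $W$ in $T$. Then $\dim S$ is
the rank of $p$, we have $p\in W$, and
\begin{equation}\label{rad}
H(p,W,T)=0 .
\end{equation}
By Lemma \ref{regL} and scaling, there is $c\in\cV$ with $dh_p(c)=1$. Write
the points of $V$ as $(a,s,v)=ac+s+v$, with $s\in S$ and $v\in W$.

The quadratic form $q(v)=3H(c,v,v)$ on $W$ is a restriction of the
Lorentzian form $\frac12\partial^2_ch$, and $q(p)=1$. Hence
$W=\R p\oplus E$ with $q(rp+u)=r^2-|u|^2$ for a Euclidean norm on $E$.

\smallskip
\emph{Step 2: rescaling.} For $t>0$ let
$\Lambda_t(a,s,v)=(ta,\sqrt t\,s,v)$ and $h_t=t^{-1}h\circ\Lambda_t$. Then
\begin{equation}\label{expand}
h_t=t^{-1}H(v,v,v)+3t^{-1/2}H(v,v,s)+h_0+O(\sqrt t),
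\end{equation}
where $h_0=a\,q(v)+3H(v,s,s)$ and the error term is a cubic form with
coefficients $O(\sqrt t)$. Put $o=(1,0,p)$, so that $h_0(o)=1$. By
\eqref{rad}, the first two terms of \eqref{expand} are invariant under
translation by $o$. Being cubic forms, they therefore vanish at $o$
together with their first and second derivatives. So $h_t(o)\to1$, and the
forms $-\partial^2_o\log h_t$ converge as $t\to0$.

For small $t$ the point $y_t=\Lambda_to=p+tc$ lies in $\cV$. By
\eqref{transport}, the maps $M_t=A_{y_t}\Lambda_t$ satisfy
\[
M_to=e,\qquad h\circ M_t=h_t/h_t(o),\qquad
\|M_tw\|^2=-(\partial^2_o\log h_t)(w,w).
\]
Thus $M_t$ is bounded, and it converges to a linear map $M$ along a
sequence $t\to0$. Along this sequence $h_t\to h\circ M$. The first two terms
of \eqref{expand} must therefore vanish, and
\[
h\circ M=h_0,\qquad Mo=e .
\]

The form $\partial^2_oh_0$ is the direct sum of $\partial_p^2h|_S$, which is
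nondegenerate, and the Hessian of $a(r^2-|u|^2)$ at $(a,r,u)=(1,1,0)$,
which is Lorentzian. It also equals $M^*\partial_e^2h$. Hence $M$ is
invertible and $\partial^2_ph|_S$ is negative definite. Define a scalar
product and symmetric operators on $S$ by
\[
|s|^2=-3H(p,s,s),\qquad\la\gamma(u)s,s\ra=-3H(u,s,s).
\]
Then $h_0$ has the form \eqref{cliff}.

\smallskip
\emph{Step 3: the Clifford relation.} Using $M$, we identify $(h,e)$ with
$(h_0,o)$. All regular points of $\partial\cV$ have rank at most $\dim S$,
by the choice of $p$. Where $r>|u|$ we can write
\[
h=q\cdot(a-F),\qquad F(s,r,u)=\frac{r|s|^2+\la\gamma(u)s,s\ra}{r^2-|u|^2}.
\]
The set $\{r>|u|,\ a>F\}$ is connected and contains $e$, so it lies in
$\cV$ by Lemma \ref{coneL}. The graph $a=F$ therefore consists of regular
boundary points. On its tangent spaces $\partial^2h=-q\,\partial^2F$. Hence
$\partial^2F$ has rank at most $\dim S$ everywhere.

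Fix $s$. The quadratic term in the Taylor expansion of
$(\sigma,u)\mapsto F(s+\sigma,1,u)$ at the origin is
\[
|\sigma|^2+2\la\gamma(u)s,\sigma\ra+|u|^2|s|^2
=|\sigma+\gamma(u)s|^2+\bigl(|u|^2|s|^2-|\gamma(u)s|^2\bigr).
\]
Its rank is $\dim S$ plus the rank of the quadratic form in $u$ in
parentheses, so that form is zero. Since $s$ is arbitrary and $\gamma(u)$ is
symmetric, $\gamma(u)^2=|u|^2\Id$.
\end{proof}

\subsection{Quadratic and cubic normal J-algebras}\label{JSec}

We use the notation of \ref{modelSec} and write the points of $V$ as
$w=\sum a_iG_i+x+y+z$, with $x\in\fx_{12}$, $y\in\fx_{13}$, $z\in\fx_{23}$.
In rank $2$ the components $y,z$ are absent.

\begin{thm}\label{mainThm}
Up to isomorphism and scaling, the quadratic normal J-algebras are exactly
those in {\rm(1)} below. The cubic normal J-algebras have rank $2$ or $3$
and are exactly those in {\rm(2)} and {\rm(3)}.
\begin{enumerate}
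\item $\fu_0(\fx_{12},1)$, with $h=a_1a_2-\frac12|x|^2$.
\item $\fu_0(\fx_{12},1/\sqrt2)$, with
$h=a_1a_2^2-\frac1{\sqrt2}a_2|x|^2$.
\item $\fu_0(\psi)$, where $\psi$ is special or of order zero, with
\[
h=a_1a_2a_3-\tfrac12\bigl(a_1|z|^2+a_2|y|^2+a_3|x|^2\bigr)
+\tfrac1{\sqrt2}\la\psi(z,x),y\ra .
\]
\end{enumerate}
In each case $h$ is, up to a factor, the unique $\fb_0$-invariant
homogeneous polynomial of its degree on $V=J\fb$. Up to linear equivalence,
the homogeneous Riemannian hypersurfaces of degree $2$ and $3$ are exactly
the components through $e$ of the level sets $\{h=h(e)\}$.
\end{thm}

From now on we divide the polynomial in (2) by $2$, so that $h(e)=1$ in all
cases. With $m=\mu^{-2}\in\{1,2\}$ and $b=\mu a_2$, cases (1) and (2) become
\begin{equation}\label{rank2}
h=a_1b^m-\tfrac12b^{m-1}|x|^2 .
\end{equation}

\begin{prop}\label{modelProp}
In cases {\rm(1)--(3)}, the component $\cH$ of $\{h=1\}$ through $e$ is a
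homogeneous Riemannian hypersurface, and $\fu_0$ is a normal J-algebra. Up to
scaling, its simply connected K\"ahler Lie group is isomorphic, as a K\"ahler
manifold, to the tube domain of $\cH$. Every $\fb_0$-invariant homogeneous
polynomial of degree $\deg h$ is a multiple of $h$.
\end{prop}

\begin{proof}
Up to terms of third order at $e$,
\[
\log h=\sum\mu_i^{-2}\log(\mu_ia_i)-\tfrac12(|x|^2+|y|^2+|z|^2).
\]
Hence $g_e=\la\cdot,\cdot\ra$. We claim that
\begin{equation}\label{inv}
dh_w(L_vw)=\la e,v\ra\,h(w)\qquad(v,w\in V).
\end{equation}
For $v=G_i$, each term of $h$ has weight $1/\mu_i$ under the diagonal
operator $L_{G_i}$. In rank $2$ we have $L_\xi w=\la\xi,x\ra G_1+b\,\xi$,
and the derivative of \eqref{rank2} in this direction is zero. In rank $3$,
\begin{align*}
L_\xi w&=\la\xi,x\ra G_1+a_2\xi+\tfrac1{\sqrt2}\psi(z,\xi),\\
L_\eta w&=\la\eta,y\ra G_1+a_3\eta+\tfrac1{\sqrt2}\psi^t(z,\eta),\\
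L_\zeta w&=\la\zeta,z\ra G_2+a_3\zeta+\tfrac1{\sqrt2}\psi^t(\zeta,y).
\end{align*}
In the derivatives of $h$ all terms containing some $a_i$ cancel, leaving
\begin{align*}
2\,dh_w(L_\xi w)&=\la\psi(z,\xi),\psi(z,x)\ra-|z|^2\la\xi,x\ra,\\
2\,dh_w(L_\eta w)&=\la\psi^t(z,\eta),\psi^t(z,y)\ra-|z|^2\la\eta,y\ra,\\
2\,dh_w(L_\zeta w)&=\la\psi^t(\zeta,y),\psi^t(z,y)\ra-|y|^2\la\zeta,z\ra .
\end{align*}
These vanish because $\psi$ and $\psi^t$ are isometric. This proves
\eqref{inv}.

Give $G_i$ the height $2i$ and $\fx_{ij}$ the height $i+j$. The operators
$L_\xi,L_\eta,L_\zeta$ lower heights, so all $L_v$ are upper triangular in
an orthonormal basis ordered by height. The upper triangular operators whose
flows multiply $h$ by constants form a Lie algebra, which contains $\fb$.
If such an operator annihilates $e$, its flow preserves $g_e$. It is then
skew-symmetric and triangular, hence zero. Since $L_ve=v$, this Lie algebra
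equals $\fb$.

Let $\cB=\R^+\times\cB_0$ be the connected triangular group with Lie
algebra $\fb=\R\Id+\fb_0$. It is simply connected and its orbit through $e$
is open. The stabilizer of $e$ consists of orthogonal triangular matrices
with positive diagonal, so it is trivial. By Lemma \ref{coneL}, $\cB$ acts
simply transitively on the component $\cV$ of $\{h>0\}$ through $e$. Hence
$\cH=\cB_0e$ is a homogeneous Riemannian hypersurface. A $\fb_0$-invariant
polynomial is constant on $\cH$, which gives the last assertion.

The simply connected group $\cB\ltimes V$ has Lie algebra $\fu_0$. It acts
simply transitively on $V+i\cV$ by the holomorphic isometries
$Z\mapsto AZ-v$. The orbit map of $ie$ has differential $L_v\mapsto iv$,
$v\mapsto-v$. This carries $J$ to multiplication by $i$ and pulls the metric
back to $\frac1d\la\cdot,\cdot\ra$. Finally, $\fu_0$ is an algebra of
triangular matrices on $V\oplus\R$, and by \eqref{unit} the form
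$\omega(L_v+w)=\la e,w\ra$ satisfies $\omega([X,Y])=-\la X,JY\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Proposition \ref{modelProp} shows that the listed algebras and
hypersurfaces have the stated properties.

Conversely, let $\cH\ni e$ be a homogeneous Riemannian hypersurface of
degree $2$ or $3$. It is the component of $\{h=1\}$ through $e$, so it is
enough to identify the pair $(h,e)$ with one in the list. If $d=2$, then $h$
is a Lorentzian quadratic form, and Sylvester's theorem gives (1).

If $d=3$, apply Theorem \ref{cubicThm}. For $E=0$ we have $h=ar^2-r|s|^2$.
This is \eqref{rank2} with $m=2$, $a=a_1$, $r=b$ and $s=x/\sqrt2$. For
$E\ne0$ choose a unit vector $u_0\in E$. Let $\fx_{23}=u_0^\perp$, and let
$\fx_{12}$ and $\fx_{13}$ be the eigenspaces of $\gamma(u_0)$ for the
eigenvalues $+1$ and $-1$. For $z\in\fx_{23}$ the operator $\gamma(z)$
anticommutes with $\gamma(u_0)$, so it interchanges these eigenspaces. Hence
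$\psi(z,x)=-\gamma(z)x$ is an isometric map, and it is special unless
$\fx_{23}=0$. The substitution
\[
a=a_1,\quad r=\frac{a_3+a_2}2,\quad
u=\frac{a_3-a_2}2\,u_0+\frac z{\sqrt2},\quad s=\frac{x+y}{\sqrt2}
\]
turns \eqref{cliff} into the polynomial in (3), and $e$ into $G_1+G_2+G_3$.

It follows that the group of any quadratic or cubic normal J-algebra is, up
to scaling, isometric to the group of a listed algebra. By
Proposition \ref{rigidProp} below, the two J-algebras are isomorphic.
\end{proof}

\begin{rem}
If $\psi$ is neither special nor of order zero, then $\fu_0(\psi)$ is not
isomorphic to a listed algebra, and so is not cubic. Indeed,
$\mathfrak a=[\fu_0,\fu_0]^\perp$ is spanned by the $L_{G_i}$. It acts with
weights $\alpha_i$ on the vectors $G_i\in J\mathfrak a$, with weights
$(\alpha_i+\alpha_j)/2$ on $\fx_{ij}$, and with weights
$(\alpha_i-\alpha_j)/2$ on $J\fx_{ij}$. An isomorphism therefore preserves
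the rank and permutes the indices. It preserves the dimensions of the
$\fx_{ij}$, and the order of $i,j$ whenever $\fx_{ij}\ne0$. For our $\psi$
we have $\fx_{23}\ne0$ and $\dim\fx_{12}<\dim\fx_{13}$. If $\fx_{12}\ne0$,
the permutation is the identity. If $\fx_{12}=0$, there are exactly two
nonzero spaces and they share their larger index. Neither situation occurs
in (3).
\end{rem}

\subsection{Appendix: Isometric normal J-algebras}

We use the following theorem of Alekseevskii \cite{A}; see also \cite{G-W}.
\emph{Consider two simply connected solvable Lie groups with left-invariant
Riemannian metrics, for which all operators $\ad_X$ have only real
eigenvalues. If the groups are isometric, then there is an orthogonal
isomorphism between their Lie algebras.}

\begin{prop}\label{rigidProp}
Let $\fu_0$ be one of the algebras in Theorem \ref{mainThm}. A normal
J-algebra whose group is isometric to the simply connected group of $\fu_0$
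is isomorphic to $\fu_0$, including scalar product and complex structure.
\end{prop}

\begin{proof}
By Alekseevskii's theorem we may assume that the given algebra is $\fu_0$
with the same scalar product and another orthogonal complex structure $J'$.
Both $J$ and $J'$ commute with the Levi-Civita operators $\nabla_X$.
Koszul's formula and \eqref{unit} give $\nabla_eL_v=-v$ and $\nabla_ev=L_v$,
that is, $\nabla_e=-J$. So $J'$ commutes with $J$, and $P=-JJ'$ is a
symmetric involution commuting with $J$ and with every $\nabla_X$. Its
eigenspaces $\fu_\pm$ are therefore orthogonal, $J$-invariant subalgebras.

For $X\in\fu_\pm$, the operator induced by $\ad_X$ on
$\fu_0/\fu_\pm\cong\fu_\mp$ is $\nabla_X$. It is skew-symmetric with real
eigenvalues, hence zero. Thus $[\fu_+,\fu_-]=0$, and both subalgebras are
ideals. The map $\rho=\Id-2\ad_{L_e}$ equals $1$ on $\fb$ and $-1$ on $V$.
It is an orthogonal automorphism which anticommutes with $J$ and preserves
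every ideal. The automorphism equal to $\Id$ on $\fu_+$ and to $\rho$ on
$\fu_-$ is orthogonal and conjugates $J$ to $JP=J'$.
\end{proof}

\begin{thebibliography}{G-PS-V}

\bibitem[A]{A} D.V. Alekseevskii, \emph{The conjugacy of polar
decompositions of Lie groups}, Mat. Sb. (N.S.) \textbf{84(126)} (1971),
14--26.

\bibitem[A-C]{A-C} D.V. Alekseevsky, V. Cort\'es, \emph{Special Vinberg
cones}, Transform. Groups \textbf{26} (2021), 377--402.

\bibitem[A-M-S]{A-M-S} D.V. Alekseevsky, A. Marrani, A. Spiro,
\emph{Special Vinberg cones, invariant admissible cubics and special real
manifolds}, arXiv:2301.01168.

\bibitem[B]{B} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement
affines et localement projectives}, Bull. Soc. Math. France \textbf{88}
(1960), 229--332.

\bibitem[C]{C} V. Cort\'es, \emph{Homogeneous special geometry},
Transform. Groups \textbf{1} (1996), 337--373. Numbering as in
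arXiv:math/9602213.

\bibitem[dW-VP]{dW-VP} B. de Wit, A. Van Proeyen, \emph{Special geometry,
cubic polynomials and homogeneous quaternionic spaces}, Comm. Math. Phys.
\textbf{149} (1992), 307--333.

\bibitem[G-PS-V]{G-PS-V} S.G. Gindikin, I.I. Pyatetskii-Shapiro,
E.B. Vinberg, \emph{Homogeneous K\"ahler manifolds}, in: Geometry of
homogeneous bounded domains (C.I.M.E., Urbino 1967), Cremonese, Rome, 1968.

\bibitem[G-W]{G-W} C.S. Gordon, E.N. Wilson, \emph{Isometry groups of
Riemannian solvmanifolds}, Trans. Amer. Math. Soc. \textbf{307} (1988),
245--269.

\bibitem[La]{La} J.M. Landsberg, \emph{On degenerate secant and tangential
varieties and local differential geometry}, Duke Math. J. \textbf{85}
(1996), 605--634.

\bibitem[Li]{Li} D. Lindemann, \emph{Limit geometry of complete projective
special real manifolds}, arXiv:2009.12956.

\bibitem[V]{V} E.B. Vinberg, \emph{The theory of convex homogeneous cones},
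Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\end{thebibliography}
\end{document}
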